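# Quantum escape rate of a dilute n-disk repeller at all frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonance-free region with no high-frequency threshold is derived for n well-separated hard disks of radius $a$. For the 4-disk square with diagonal $D$, the narrowest resonances are located one by one, up to frequencies exponentially large in a power of $D/a$. The analytic width of the wave-vector autocorrelation is then $D^{-1}\ln[D/\sigma(k)]$, where $\sigma$ is the exact backscattering cross section of one disk. This reduces to the classical escape rate for $ka\gg1$. For every sufficiently dilute square, the essential spectral gap is half the classical escape rate, up to an error that is a power of $a/D$.

---

The n-disk repeller is the standard model for comparing quantum and classical decay [1]. In a microwave realization, Lu, Rose, Pance and Sridhar [2] found that the width $\gamma_{qm}$ of the wave-vector autocorrelation is close to the classical escape rate $\gamma_0$, in every symmetry sector they studied. For a dilute square of diagonal $D$, $\gamma_0\approx D^{-1}\ln(2D/a)$. Later experiments measured the Ruelle–Pollicott resonances and the spectral gap [3].

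Rigorous results concern the limit $k\to\infty$. The abscissa of absolute convergence $s_c$ bounds the widths from below [4], and this bound has been improved [5], in each case above an unspecified frequency. Individual resonances are known asymptotically for two obstacles [6]. The essential gap, which is the lower limit of the widths as $k\to\infty$, is expected to be $\gamma_0/2$ [7,8]. Upper bounds on it are known for hyperbolic surfaces [8], where all orbit weights are positive. For Dirichlet obstacles the weights alternate in sign, and infinitely many resonances are known only in a strip that is not sharply located [9,10]. At finite frequency, the closest work is the formal small-disk theory of Rosenqvist, Whelan and Wirzba [11]. It has no error bound, and its approximation requires $ka^2\ll D$ [12].

In this paper we treat dilute systems with errors that are uniform in frequency. We obtain the finite-frequency form of the relation $\gamma_{qm}\approx\gamma_0$, and we show that it holds with a small error at arbitrarily high frequency, with no genericity assumption on the disks. The matrix $T$ below is that of Ref. [11]. The iteration of WKB waves, and the use of a singularity of the classical orbit sum to produce resonances, go back to Ikawa [4,9].

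We fix $n\ge3$ centers, no three collinear, and take their largest distance as the unit of length, $D=1$. The Dirichlet disks have small radius $a$. Constants $C,c>0$ depend only on the centers, and $o(1)$ refers to $a\to0$, uniformly in $k$. Put
$$z=ka,\quad x=\operatorname{Re}z,\quad L=\ln(1/a),\quad \eta=a^{1/5},$$
$$\Omega=\{\operatorname{Re}k\ge1,\ -L\le\operatorname{Im}k\le0\}.$$
All estimates survive a slight enlargement of $\Omega$. With $H_m=H_m^{(1)}$, one disk is described by
$$t_m=\frac{J_m(z)}{H_m(z)},\qquad f(\theta,z)=-\sum_m t_me^{im\theta},\qquad \sigma(k)=\frac{2|f(\pi,ka)|^2}{\pi k}.$$
The natural size of $f$ is $F=|z|^{1/2}+1/\ln(e+1/|z|)$.

An edge $e$ is an ordered pair of centers, at distance $R_e$. If $e'$ starts where $e$ ends, let $\theta_{e'e}$ be the turning angle, which is bounded away from $0$ and $2\pi$. Define
$$T_{e'e}=f(\theta_{e'e},z)H_0(kR_{e'}),\qquad U_{e'}=F\,|H_0(kR_{e'})|.$$
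Matrix entries for other pairs of edges are zero.

**(I)** *For small $a$, if $k\in\Omega$ is a resonance, the matrix $B_{e'e}=|T_{e'e}|+C\eta U_{e'}$ has spectral radius at least 1.*

For the remaining results, assume that the $p$ pairs of centers at distance 1, called diameters, are disjoint. This holds for the square ($p=2$), for regular polygons with an even number of sides, and for generic centers. Let $R'<1$ be the next largest distance, and put
$$\tau(k)=f(\pi,ka)H_0(k),\qquad \delta(k)=\eta+e^{(1-R')\operatorname{Im}k}.$$

**(II)** *Every resonance in $\Omega$ satisfies $|\tau|\ge(1+C\delta)^{-1}$. In the range $x\le\exp(a^{-c})$, exactly $p$ resonances, with multiplicity, lie within $o(1)$ of each root of $\tau^2=1$. All other resonances of $\Omega$ in this range have $|\tau|>1$.*

**(III)** *For every sufficiently small $a$, the essential gap is $\gamma_0/2+O(a^c)$. That is, $\Omega$ contains finitely many resonances with $|\operatorname{Im}k|\le\gamma_0/2-Ca^c$, and infinitely many with $|\operatorname{Im}k|\le\gamma_0/2+Ca^c$.*

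The consequences for the autocorrelation and for the symmetry sectors are derived after the proof of (II).

We begin with three properties of one disk. First, for $|\arg z|\le3\pi/4$ and $|\operatorname{Im}z|\le c$,
$$|t_0|\le CF,\qquad |t_m|\le C\min\{1,(C|z|/|m|)^{2|m|}\}\quad(m\ne0).\tag{1}$$
For small $|z|$ this follows from the power series. Otherwise let $m_0=\lceil2|z|\rceil$. On the real axis $|H_m|$ increases with $m$ [13], so the recurrences give $|H_m'|\le C|H_m|$ for $0\le m\le m_0+1$. By Bessel's equation, both Hankel functions then change by a relative $O(|\operatorname{Im}z|)$ off the axis, which bounds these $t_m$. For $m>m_0$ the recurrence gives inductively $|H_{m+1}/H_m|\ge m/|z|$. Together with $|H_{m_0}|\ge c|z|^{-1/2}$ and $|J_m|\le C|z/2|^m/m!$, this gives (1).

Second, for real $z\to\infty$ and $\theta$ in a compact subset of $(0,2\pi)$, there is a complete asymptotic expansion with smooth coefficients [14]:
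$$f\sim z^{1/2}e^{-2iz\sin(\theta/2)}\sum_{l\ge0}g_l(\theta)z^{-l},\qquad g_0=-\tfrac12e^{i\pi/4}\sqrt{\pi\sin(\theta/2)}.\tag{2}$$
By (1), the remainders are holomorphic and polynomially bounded in a half-strip. The two-constants theorem therefore extends (2) to a narrower half-strip.

Third, $f(\pi,z)\neq0$ for real $z>0$. We use the Kusmin–Landau summation. Let
$$h_m=i^mH_m,\qquad u_m=\bar h_m/h_m,\qquad P_m=J_mJ_{m+1}+Y_mY_{m+1}.$$
The Wronskian gives $h_{m+1}\bar h_m=2/(\pi z)+iP_m$. The recurrences give $2P_0=-\partial_z|H_0|^2$ and $P_m-P_{m-1}=-\partial_z|H_m|^2$, and both are positive by Nicholson's formula [13]. Hence $y_m=2/(\pi zP_m)$ is positive and decreasing, and
$$u_m+u_{m+1}=-iy_m(u_m-u_{m+1}).$$
Since $2(-1)^mt_m=(-1)^m+u_m\to0$, we have $y_m\to0$ and
$$f(\pi,z)=-\tfrac12\sum_{m\ge0}(u_m+u_{m+1})=\tfrac i2\sum_{m\ge1}(y_{m-1}-y_m)(u_0-u_m).$$
Thus $\operatorname{Im}(f\bar u_0)>0$. Combining the three properties, on $\Omega$ we have
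$$|f(\theta_{e'e},z)|\le CF,\quad |f(\pi,z)|\ge cF,\quad |\partial_z\ln f(\pi,z)|\le C(1+1/|z|).\tag{3}$$

We next write down the exact scattering problem. The wave arriving along $e$ is $\sum_m b_{e,m}i^mJ_m(kr)e^{im\phi}$, with $\phi$ measured from the direction of $e$. Graf's formula gives $b=Mb$, where
$$(M_{e'e}b)_{m'}=-\sum_m h_{m-m'}(kR_{e'})\,t_me^{im\theta_{e'e}}b_m.\tag{4}$$
The powers of $M$ have the same traces as those of the usual multiple-scattering matrix. The resonances in $\Omega$ are therefore the zeros of $d(k)=\det(1-M)$, with multiplicity [1,15].

For $\zeta=kR_{e'}$, we have $|h_0|\asymp|\zeta|^{-1/2}e^{-\operatorname{Im}\zeta}$ and $h_1/h_0=1+O(1/|\zeta|)$. The recurrence $h_{l+1}=h_{l-1}+2ilh_l/\zeta$ gives $|h_l|\le C|h_0|(1+2l/|\zeta|)^l$ for $l\ge0$. Let $q_m=(1+K|m|/|k|)^{|m|}$, with $K=4/\min R_e$. Convexity of $l\ln(1+2l/|\zeta|)$, the recurrence and (1) give
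$$\begin{aligned}|h_{m-m'}|&\le C|h_0|q_mq_{m'},\\ |h_{m-m'}-h_0|&\le C|h_0|q_mq_{m'}(m^2+m'^2)/|k|,\\ |t_m|q_m^2&\le C(C|z|/|m|+Ca)^{2|m|}\quad(m\neq0).\end{aligned}\tag{5}$$

The main step is the choice of norm. We use *elementary waves* $b^\Phi$, with $b^\Phi_0=1$ and $|b^\Phi_m|\le1$. We also use weights $w_m\ge w_0=1$ and a number $W\ge1$. All of these are specified below. With $\|r\|_w=\sup|r_m|/w_m$, set
$$\|b\|=\inf\Big\{\sum_\nu|c_\nu|+W\|r\|_w:\ b=\sum_\nu c_\nu b^{\Phi_\nu}+r\Big\}.$$
This norm is equivalent to $\|\cdot\|_w$, and $|b_0|\le\|b\|$. The columns of $M$ decay exponentially in it. So $M$ is nuclear, and its determinant and nonzero eigenvalues do not depend on the weights. We claim that, uniformly on $\Omega$,
$$M_{e'e}b^\Phi=T_{e'e}e^{i\varphi}b^{\Phi^+}+O(\eta U_{e'}),\qquad \|M_{e'e}r\|\le C\eta U_{e'}W\|r\|_w,\tag{6}$$
where $\varphi$ is real and $b^{\Phi^+}$ is elementary.

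Suppose first that $|z|\le a^{-3/10}$, and write $\langle z\rangle=1+|z|$. Take the plane wave $b^0_m\equiv1$ as the only elementary wave, with
$$w_m=q_m\Big[1+\frac{m^2}{|z|\langle z\rangle}\Big],\qquad W=\langle z\rangle^{1/2}/\eta.$$
Here $q_m\le C$ for $|m|\le C|z|$, and $a\le|z|$. So (1) and (5) give
$$|h_{m-m'}-h_0|\le Ca\langle z\rangle|h_0|w_mw_{m'},$$
$$\sum|t_m|w_m\le C\langle z\rangle^{1/2}F,\qquad \sum|t_m|w_m^2\le C\langle z\rangle.$$
Hence $M_{e'e}b=h_0\,\ell(b)\,b^0+r'$, where
$$\ell(b^0)=f(\theta_{e'e},z),\quad |\ell(b)|\le C\langle z\rangle^{1/2}F\|b\|_w,\quad \|r'\|_w\le Ca\langle z\rangle^2|h_0|\,\|b\|_w.$$
In this range $a\langle z\rangle^{5/2}\le C\eta^2F$, so (6) holds with $\varphi=0$.

Now let $|z|>a^{-3/10}$, so that $\eta x\ge cx^{1/3}$. Fix large constants $N$ and $\mu_0$, with $|t_m|q_m^2\le C16^{-|m|}$ for $|m|>\mu_0x$. Take $W=x^2$. Take $w_m=1$ for $|m|\le\mu_0x$, and $w_m=2^{|m|}q_m$ otherwise. The elementary waves are
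$$b^\Phi_m=e^{ix\Phi(m/x)}\quad(|m|\le\mu_0x),$$
and zero for larger $|m|$. Here $\Phi$ is real on $I=[-2\mu_0,2\mu_0]$, with $\Phi(0)=0$ and $\|\Phi'\|_{C^N}\le\eta$.

For $|m|\le\mu_0x$ we have $q_m\le e^{Cax}$. By (5), the entries of (4) with $|m|$ or $|m'|$ above $\mu_0x$ form an operator of norm $O(e^{-cx}|h_0|)$. We may therefore drop them. We may also replace the sharp cutoff in $b^\Phi$ by a function $\chi(m/x)$, where $\chi\in C_c^\infty(\operatorname{int}I)$ equals 1 on $[-\mu_0,\mu_0]$.

Smooth amplitudes can be absorbed into the phase. If $\|\Phi'\|_{C^N}\le\eta/2$, then
$$\|g(m/x)\,b^\Phi\|\le C\|g\|_{C^7}.\tag{7}$$
To see this, expand $\chi g$ in a Fourier series on $I$. Each mode $e^{i\xi\mu}$ with $|\xi|\le\eta x/2$ gives the elementary wave with phase $\Phi+\xi\mu/x$. The other modes sum to $O((\eta x)^{-6})\|g\|_{C^7}$, and $(\eta x)^{-6}\le C/W$. Because of (7), no derivatives are lost on iteration.

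Debye's expansion [13] gives, for bounded $\nu$,
$$h_{x\nu}(kR_{e'})=h_0\,e^{ix\psi(\nu)}\alpha(\nu),\qquad \psi(0)=0,\quad \psi'(\nu)=\arcsin(a\nu/R_{e'}),$$
with $\alpha=1+O(a)$. It also holds for complex $\nu$, so all derivatives of $\alpha$ are $O(a)$. By (7), each column $h_{m-\cdot}$ has norm at most $C|h_0|$. Hence $\|M_{e'e}r\|\le Cx|h_0|\,\|r\|_w$, which implies the second half of (6).

For the first half, Fourier inversion writes the output at $m'=x\mu'$ as
$$\frac{h_0x}{2\pi}\iint f(\theta,z)\,e^{ix[(\theta_{e'e}-\theta)\mu+\Phi(\mu)+\psi(\mu-\mu')]}\chi(\mu)\alpha(\mu-\mu')\,d\mu\,d\theta,\tag{8}$$
with $\theta$ running over the real line. Outside a small fixed neighborhood of $\theta_{e'e}$, integration by parts in $\mu$ and the bound $|f|\le Cx$ make the integral negligible. Inside it we insert (2). The total phase then has a unique critical point, given by
$$\mu=-\cos(\theta/2),\qquad \theta=\theta_{e'e}+\Phi'(\mu)+\psi'(\mu-\mu').\tag{9}$$
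Its Hessian has determinant $-1+O(\eta)$ and signature zero. The solution $(\mu_c,\theta_c)$ is bounded in $C^N$ as a function of $\mu'$, and $\theta_c-\theta_{e'e}=O(\eta)$ in $C^N$.

Let $\Psi(\mu')$ be the critical value, and put
$$\Phi^+=\Psi-\Psi(0),\qquad \varphi=x[\Psi(0)+2\sin(\theta_{e'e}/2)].$$
Stationary phase [16] evaluates (8) as
$$e^{i\varphi+ix\Phi^+(\mu')}\big[T_{e'e}+U_{e'}\,g(\mu')\big]+O(x^{-4}U_{e'}),\qquad \|g\|_{C^7}\le C(\eta+1/x).$$
Moreover $(\Phi^+)'=-\psi'(\mu_c-\mu')=O(a)$ in $C^N$. Now (7) completes the proof of (6).

It follows that $\|M_{e'e}\|\le B_{e'e}$. If $b=Mb$, the nonzero vector $v_e=\|b_e\|$ satisfies $v\le Bv$. This proves (I).

We now locate the narrowest resonances. Let $A=M/\tau$. By (3), $U_e\asymp|\tau|$ on the diameters, while $U_e\le C\delta|\tau|$ on the other edges. Use the norm $\sum_e\|b_e\|$, with a large fixed weight on the non-diametral edges. The only diametral edge that can follow a diametral edge is its reverse. Hence
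$$\|A\|\le1+C\delta,$$
and the same bound holds for $B/|\tau|$. This is the first part of (II).

By (9), the map $\Phi\mapsto\Phi^+$ contracts $\sup|\Phi'|$-distances by a factor $Ca$. Put $j_0=\lceil4+4L^{-1}\ln^+x\rceil$. Let $b^*$ be the elementary wave obtained from $\Phi=0$ after $j_0$ backscatterings along a diameter. Its phase is even, so its next backscattering has $\varphi=0$. Any elementary wave is within $\eta$ of $b^*$ after $j_0-1$ or more backscatterings, because $x^3(Ca)^{j_0-1}\le\eta$. In the low-frequency range, simply take $b^*=b^0$.

Let $V$ be spanned by the copies of $b^*$ on the $2p$ diametral edges. Let $P$ be the projection onto $V$ that sends $b_e$ to $b_{e,0}b^*$ on these edges. Let $A_0$ act on $V$ by reversing the edges. Assume that $j_0^2\delta$ is small. Iterating (6) gives
$$\|(A-A_0)P\|\le C\delta,\qquad \operatorname{dist}(A^{j_0}b,V)\le Cj_0\delta\|b\|.\tag{10}$$

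The operator $\tilde A=A-(A-A_0)P$ equals $A_0$ on $V$. On the quotient by $V$, its powers up to $j_0$ have norm at most 2, and its $j_0$-th power has norm at most $1/8$. For $1-1/(2j_0)\le|\lambda|\le2$, a Neumann series therefore gives
$$\|(\lambda-\tilde A)^{-1}\|\le Cj_0/\operatorname{dist}(\lambda,\{\pm1\}).$$
Deform $\tilde A$ linearly into $A$. We find that $A$ has exactly $p$ eigenvalues within $Cj_0\delta$ of each of $\pm1$. All its other eigenvalues have modulus below $1-1/(2j_0)$.

Where $|\tau|\asymp1$ we have
$$e^{-\operatorname{Im}k}\asymp|k|^{1/2}/F\ge cL.\tag{11}$$
There $\delta=o(1)$, and $\delta\le Ca^c$ if $x\ge1$. So $j_0^2\delta=o(1)$ for $x\le\exp(a^{-c})$, after decreasing $c$. By (3), also $\tau'/\tau=i+o(1)$ there. The modulus $|\tau|$ is small on the upper edge of $\Omega$ and large on the lower edge. Thus $|\tau|=1$ is a graph over $\operatorname{Re}k$, carrying roots of $\tau^2=1$ at spacing $\pi+o(1)$.

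At a resonance, $1/\tau$ is an eigenvalue of $A$. If $|\tau|\le1$, the resonance is therefore within $Cj_0\delta$ of a root. Conversely, take a disk of radius $C'j_0\delta$ about a root, with $C'$ large. Only $p$ eigenvalues $\lambda_l$ of $M$ can equal 1 in this disk. They form an isolated cluster, so $\prod(1-\lambda_l)$ is holomorphic. On the boundary it equals $(1\mp\tau)^p$ up to a small relative error. Rouché's theorem gives exactly $p$ zeros, and (II) is proved.

By (11), the smallest width in $\Omega$ is
$$\ln L+\tfrac12\ln\ln L+O(1).$$
This confirms the double logarithm predicted in Ref. [11]. It lies far below $s_c\approx L/2$, so $s_c$ does not bound the widths of low-lying resonances.

We turn to the autocorrelation. Let $G(k)$ be the Green's function between two probes, and let $S(k)=G(k)\overline{G(\bar k)}$ continue $|G|^2$ off the real axis. For a compact window $\mathcal W$, put
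$$C(\kappa)=\langle S(k+\kappa/2)\,S(k-\kappa/2)\rangle_{k\in\mathcal W}.$$
A Lorentzian of width $\gamma$ blows up at $\kappa=i\gamma$. We accordingly define $\gamma_{qm}$ as the first $u>0$ at which $C(iu)$ blows up. Now
$$C(iu)=\big\langle|G(k+iu/2)|^2\,|G(k-iu/2)|^2\big\rangle.$$
This diverges at $u=2|\operatorname{Im}k_j|$ if a resonance $k_j$ with $\operatorname{Re}k_j\in\mathcal W$ is a pole of $G$, and $G(\bar k_j)\ne0$. For each $k_j$, these two conditions fail only on a proper real-analytic set of probe positions. For almost every pair of probes, $\gamma_{qm}$ is therefore twice the smallest width in the window.

For $k\in\Omega$ with $\operatorname{Re}k\ge L^2$, (3) gives
$$|\tau|^2=\sigma(\operatorname{Re}k)\,e^{-2\operatorname{Im}k}(1+o(1)),$$
and $\ln\sigma$ varies by $o(1)$ between neighboring roots. Restoring units, (II) yields
$$\boxed{\ \gamma_{qm}=\min_{k\in\mathcal W}\frac1D\ln\frac{D}{\sigma(k)}+o(1/D)\ }\tag{12}$$
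for every window of length at least $4/D$ inside $L^2/D\le k\le a^{-1}\exp[(D/a)^c]$.

For $ka\gg1$, $\sigma\to a/2$ and (12) becomes the classical rate quoted in Ref. [2]. For $ka\ll1$, $\sigma\approx\pi/[2k\ln^2(ka)]$ and the quantum decay is slower. By (III), $\gamma_{qm}=\gamma_0+O((a/D)^c/D)$ also holds for windows starting at arbitrarily large $k$, provided they are long enough.

Symmetry changes the answer. A state in the one-eighth geometry with conducting walls is odd about both diagonals, so $Pb=0$. If $b=Mb=\tau Ab$, then (10) gives $1\le Cj_0\delta|\tau|^{j_0}$. For $1\le ka\le\exp(a^{-c})$ this means $\ln|\tau|\ge cL/j_0$. Every resonance of this sector in that range thus satisfies
$$2|\operatorname{Im}k|\ge\ln\frac1{\sigma(\operatorname{Re}k)}+\frac{cL^2}{L+\ln x}-o(1).$$
The absence of the diagonal orbit from such sectors was noted in Ref. [11]. The bound shows that its effect can disappear no faster than logarithmically in frequency.

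It remains to prove (III), and for this we use the periodic orbits. Fix a small $a$, and put
$$\beta=\tfrac12\ln(2/a),\qquad \delta_0=\eta+a^{(1-R')/2},\qquad s=C_0\delta_0^{1/2},$$
with $C_0$ a large constant. A closed sequence $\omega$ of $j$ edges codes an orbit with length $l_\omega$, expansion $\Lambda_\omega$ and stability matrix $P_\omega$. Define
$$Z(k)=\sum_\omega\frac{A_\omega}{j}e^{ikl_\omega},\qquad A_\omega=(-1)^j|\det(1-P_\omega)|^{-1/2}.$$

The trajectory with a given itinerary solves the chain of equations (9), which is a contraction in $\ell^\infty$ with ratio $Ca$. The recursion for the wavefront curvature is also a contraction. Along $e'$, following $e$, the flight length is $R_{e'}+O(a)$ and the expansion is $2R_{e'}(1+O(a))/[a\sin(\theta_{e'e}/2)]$. The influence of distant symbols decays geometrically with ratio $Ca$. For $|k|\le L$, the weight of one step is therefore
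$$-\big[a\sin(\theta_{e'e}/2)/2R_{e'}\big]^{1/2}\,e^{ikR_{e'}}\,e^{O(aL)},\tag{13}$$
with the error measured in any fixed Hölder norm.

At $\operatorname{Im}k=-\beta$, the modulus of (13) is $1+O(aL)$ for a reversal on a diameter. It is $O(1)$ for other steps onto a diameter, and $O(\delta_0)$ for all remaining steps. Consequently $s_c=\beta+O(\delta_0)$ and $\gamma_0=2\beta+O(\delta_0)$. By (2), $|\tau|=e^{-\operatorname{Im}k-\beta}(1+O(aL+1/x))$, so the first half of (III) follows from (II).

The matrix of square roots of these moduli has spectral radius $1+O(\delta_0^{1/2})$. With $v_\omega=A_\omega e^{\beta l_\omega}/j$, this gives
$$\sum_{l_\omega\le t}\big(|v_\omega|+|v_\omega|^{1/2}\big)=O(e^{st}).\tag{14}$$

We first show that $Z$ is singular at some point with $\operatorname{Im}k>-\beta-s$. Replacing $A_\omega$ by $(-1)^j\Lambda_\omega^{-1/2}$ changes $Z$ by a function holomorphic for $\operatorname{Im}k>-\beta-1$. By Sinai's lemma [17], the weights (13) can be made one-sided, with variations decaying like $\vartheta^l$, where $\vartheta=1/10$.

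We use the following theorem [17]. The function $e^{-Z}$ continues holomorphically as long as $\vartheta$ times the spectral radius for the absolute weights is below 1, and it vanishes exactly where the transfer operator has eigenvalue 1.

Near $k=\pi-i\beta$, divide the transfer operator by $-\sqrt{a/2}\,e^{ik}$. The result is within $O(\delta_0)$ of a fixed operator, which retains only the steps onto diameters. That operator has semisimple eigenvalues $\pm1$, and the rest of its spectrum lies in $|\lambda|\le\vartheta$. Rouché's theorem gives a zero of $e^{-Z}$ within $O(\delta_0)$ of $\pi-i\beta$, as required.

Next we show that, on the line $\operatorname{Im}k=-\beta+2s$,
$$-\ln d(k)=Z(k)+O(x^{-1/2})\qquad(x\to\infty).\tag{15}$$
From here on, implied constants may depend on $a$. Let $M_\omega$ be the product of the blocks (4) along $\omega$. To compute its trace, start from the column $h_{m-\cdot}$ and apply the other $j-1$ blocks. At each step keep only the leading term of (2), of Debye's expansion and of the stationary phase expansion of (8).

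The critical points solve the chain (9). They depend smoothly on the two end indices, with bounds independent of $j$. The amplitude is the product of the factors $T_{e'e}$ and of smooth factors $1+O(\eta)$. Its derivatives are thus $O(j^C\prod B)$, after enlarging the constant in $B$.

By (7), the term discarded at each step has relative norm $O(j^C/x)$. By (6), the later blocks enlarge it by at most the corresponding factors $B$. The final sum over $m$ costs a factor $\sum|t_m|/F=O(x^{1/2})$ on these errors. On the leading term this sum is again of the form (8), and gives Gutzwiller's weight, as computed in Ref. [15]. Hence
$$\operatorname{tr}M_\omega=A_\omega e^{ikl_\omega}+O\Big(j^Cx^{-1/2}\prod B\Big).$$
On the chosen line the spectral radius of $B$ is at most $e^{-s}$. Summing over $\omega$ proves (15).

Suppose now that only finitely many resonances have $\operatorname{Im}k\ge-\beta-260s$. In $\Omega$, at large $x$,
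$$\ln|d|\le\sum|M_{m'm}|\,w_m/w_{m'}=O(|k|^2).$$
The Borel–Carathéodory inequality and (15) then give $\ln d=O(|k|^2)$ for large $\operatorname{Re}k$ and $-130s\le\operatorname{Im}k+\beta\le2s$.

Choose $0\le\phi\in C_c^\infty$ whose integer translates sum to 1, and write $\phi(u)=(2\pi)^{-1}\int\hat\phi(\kappa)e^{i\kappa u}d\kappa$. For integers $t$ and $i$, with $Y=e^{30st}$, put
$$Z_t(k)=\sum_\omega v_\omega\,\phi(l_\omega-t)\,e^{ikl_\omega},\qquad c_i=\sum_\omega v_\omega\,\phi(l_\omega-t)\,\phi(Yl_\omega-i).$$
Thus $Z(k-i\beta)=\sum_tZ_t(k)$, and the $c_i$ collect the orbit weights in cells of length $1/Y$.

If $\sum_i|c_i|\le e^{-st}$ for all large $t$, then (14) gives $Z_t(k)=O(e^{-st-t\operatorname{Im}k})$ for bounded $k$. This would make $Z$ holomorphic above $-\beta-s$, which it is not. So $\sum|c_i|>e^{-st}$ for infinitely many $t$. By (14), also $\sum|c_i|^{1/2}=O(e^{st})$. For these $t$, therefore,
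$$\max_i|c_i|\ge c\,e^{-4st}.\tag{16}$$
This step overcomes the alternating signs, and it requires no separation of the orbit lengths.

On the other hand, let $k$ be real with $e^{20st}\le k\le Y^2$. Then
$$Z_t(k)=\frac1{2\pi}\int_{\operatorname{Im}\kappa=2s}\hat\phi(\kappa)\,e^{-i\kappa t}\,Z(k+\kappa-i\beta)\,d\kappa.$$
Since $\hat\phi$ decays rapidly, we may restrict to $|\operatorname{Re}\kappa|\le k/2$. Replace $Z$ by $-\ln d$ using (15), and move the contour to $\operatorname{Im}\kappa=-130s$. This gives
$$Z_t(k)=O\big(k^{-1/2}e^{2st}+k^2e^{-130st}\big)=O(e^{-8st}).$$
The same bound holds at $-k$, because the $v_\omega$ are real. Finally,
$$c_i=\frac1{2\pi Y}\int\hat\phi(k/Y)\,e^{-ik\,(i/Y)}\,Z_t(k)\,dk,$$
where $i/Y$ is the position of the cell. By (14), the range $|k|\le e^{20st}$ contributes $O(e^{-9st})$, and the range $|k|\ge Y^2$ is negligible. Hence $c_i=O(e^{-8st})$, which contradicts (16). This proves (III).

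These results need $a/D$ below a threshold that we have not computed, so they make no numerical claim for the ratio $R/a=4$ of Ref. [2]. The width in (12) is defined by a singularity, and it agrees with a Lorentzian fit only when $C(\kappa)$ is Lorentzian. The error in (III) is too large to separate $\gamma_0/2$ from $s_c$, so the exact conjecture of Refs. [7,8] is not settled here.

Within these limits, the agreement of quantum and classical decay seen with microwaves becomes a theorem. At finite frequency, the classical cross section $a/2$ in the escape rate is replaced by the exact one.

---

[1] P. Gaspard and S. A. Rice, J. Chem. Phys. **90**, 2225, 2242, 2255 (1989).

[2] W. Lu, M. Rose, K. Pance and S. Sridhar, Phys. Rev. Lett. **82**, 5233 (1999).

[3] K. Pance, W. Lu and S. Sridhar, Phys. Rev. Lett. **85**, 2737 (2000); S. Barkhofen *et al.*, *ibid.* **110**, 164102 (2013).

[4] M. Ikawa, Ann. Inst. Fourier **38**, 113 (1988); S. Nonnenmacher and M. Zworski, Acta Math. **203**, 149 (2009).

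[5] V. Petkov and L. Stoyanov, Anal. PDE **3**, 427 (2010); L. Vacossin, *ibid.* **17**, 1019 (2024).

[6] M. Ikawa, J. Math. Kyoto Univ. **23**, 127 (1983); C. Gérard, Mém. Soc. Math. France **31** (1988).

[7] W. Lu, S. Sridhar and M. Zworski, Phys. Rev. Lett. **91**, 154101 (2003).

[8] D. Jakobson and F. Naud, Geom. Funct. Anal. **22**, 352 (2012).

[9] M. Ikawa, Osaka J. Math. **27**, 281 (1990); L. Stoyanov, Mem. Amer. Math. Soc. **199**, no. 933 (2009).

[10] Y. Chaubet and V. Petkov, arXiv:2201.00683; V. Petkov, arXiv:2602.03610.

[11] P. Rosenqvist, N. D. Whelan and A. Wirzba, J. Phys. A **29**, 5441 (1996).

[12] A. Goussev and J. R. Dorfman, arXiv:nlin/0607038.

[13] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, Ch. 8 and §§13.73–13.74.

[14] A. Majda, Comm. Pure Appl. Math. **29**, 261 (1976); R. B. Melrose and M. E. Taylor, Adv. Math. **55**, 242 (1985).

[15] A. Wirzba, Phys. Rep. **309**, 1 (1999).

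[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Theorem 7.7.5.

[17] W. Parry and M. Pollicott, Astérisque **187–188** (1990), Chs. 1 and 10; N. Haydn, Ergodic Theory Dynam. Systems **10**, 347 (1990).
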